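\documentclass[10pt,a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\ot}{\otimes}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{A short proof of Kneissler's relations in the algebra $\Lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kneissler found two families of relations between the elements $t$ and $x_n$ of Vogel's algebra $\Lambda$. His proof of the harder family depends on a long computation with six-legged graphs in a separate paper. We derive both families directly from AS and IHX. The harder relations are written as $2\times2$ determinants, and these vanish because of one exchange rule on three strands and a mirror symmetry.
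\end{abstract}

\section{Main Results}

Finite-type invariants are described by {\sl diagrams}: graphs with univalent vertices (legs) and cyclically oriented trivalent vertices, taken modulo the relations (AS) and (IHX); see \cite{BN}.

\begin{definition}
$F(n)$ is the $\Q$-vector space of connected diagrams with $n$ numbered legs, modulo (AS) and (IHX). $\Lambda$ is the part of $F(3)$ on which permutations of the legs act by their sign.
\end{definition}

\noindent
We take from \cite{Vo} only the facts needed to state the theorem. An element of $\Lambda$ can be inserted at a trivalent vertex of a connected diagram, and all vertices give the same result. This makes $\Lambda$ a commutative algebra and $F(3)$ a $\Lambda$-module. The algebra contains the triangle $t$. It also contains the planar diagram $x_n$, obtained from a ladder with $n$ rungs by joining the two ends of one rail at a new vertex that carries the third leg. One has $x_0=0$, $x_1=2t$ and $x_2=t^2$.

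Following \cite{K2}, put
\begin{align*}
P_{i,j}:={}&3x_{i+2}x_{j+4}-3t\,x_{i+1}x_{j+4}-9t\,x_{i+2}x_{j+3}-6t^2x_ix_{j+4}+9t^2x_{i+1}x_{j+3}+18t^3x_ix_{j+3}\\
&-2(x_3+2t^3)x_{i+1}x_{j+2}+4t(x_3-4t^3)x_ix_{j+2}+8t^2(t^3-x_3)x_ix_{j+1}\\
&+3t^{i+2}x_{j+4}-9t^{i+3}x_{j+3}+(7t^3-x_3)t^{i+1}x_{j+2}\\
&+3(x_3-t^3)t^{i+2}x_{j+1}+2(t^3-x_3)t^{i+3}x_j,
\end{align*}
and define $Q^k_{i,j}$ by $Q^k_{-1,2}:=t^k$, $\;Q^k_{0,j}:=x_{j+k}$ and
$$Q^k_{i+1,j}:=t\,Q^k_{i,j+1}-\tfrac12Q^k_{i,j+2}+\tfrac12t^jQ^k_{i,2}+\tfrac12(x_{j+2}-t^{j+2})\,Q^k_{i-1,2}.$$

\begin{theorem}[Kneissler]\label{main}
In $\Lambda$ we have $P_{i,j}=P_{j,i}$ for all $i,j\geq1$, and $Q^1_{i,1}=Q^2_{i-1,2}$ for all $i\geq0$.
\end{theorem}

\begin{remark}
In \cite{K2} the $P$-relations are obtained by closing up equation (39) of \cite{K1}, an identity of degree $8$ in $F(6)$. The difficulty lies in that identity, which rests on the ladder relations and the extensive six-leg calculations of \cite{K1}. We use none of these. Their place is taken by Proposition \ref{key}, where the same commutation rule is applied once with four legs and once with five, and the results are subtracted.

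For other generators $\omega_p$, the relations appear as $\omega_p\omega_q=\omega_0\omega_{p+q}$ in \cite[Theorem 5.6]{Vo}. The recent accounts \cite{KLS,KS} quote them in that form.
\end{remark}

\begin{remark}
We divide only by $2$ and $3$, so the proof also covers the version over $\Z[\frac16]$ mentioned in \cite{K2}. In particular $t$, which is a zero divisor by \cite{Vo}, is never cancelled.
\end{remark}

\noindent{\large\bf Acknowledgments}

\medskip\noindent
The three-strand operators, with their central element $z$ and their mirror symmetry, come from \cite{K1}. That paper also uses the invariance argument behind Lemma \ref{rules}\,b), and it shows that even ladders are symmetric modulo the action of $t$ and the $x_n$. The elements $K$ and $K'$ below are exact versions of the first two cases. Treating diagrams as morphisms of a Lie algebra over $\Lambda$ is Vogel's idea \cite{Vo2}. Lemma \ref{exch} is an analogue of a defining relation of Nazarov's affine Brauer algebra \cite{Na}. Section \ref{secQ} is Kneissler's argument for the $Q$-relations, shortened and made independent of the word calculus of \cite{Vo}. The new contribution is the proof of the $P$-relations.

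\section{The $P$-relations}

We begin by factoring the relations. Let $\ell:\Lambda[y]\to\Lambda$ be the $\Lambda$-linear map with $\ell(y^n)=2x_n-t^n$, and put
$$\kappa:=x_3-t^3,\qquad g:=3y^3-3ty^2+2\kappa,$$
$$u_i:=\ell\big(y^i(y-2t)(y+t)\big),\qquad v_i:=\ell\big(y^i(y-2t)\,g\big).$$
Then $u_i=2(A_i+t^{i+2})$ and $v_i=2(C_i+\kappa t^{i+1})$, where
$$A_i=x_{i+2}-tx_{i+1}-2t^2x_i,\qquad C_i=3x_{i+4}-9tx_{i+3}+6t^2x_{i+2}+2\kappa x_{i+1}-4t\kappa x_i.$$
The first nine terms in the definition of $P$ contribute $A_iC_j-A_jC_i$ to $P_{i,j}-P_{j,i}$. The last five terms of $P_{i,j}$ add up to $t^{i+2}C_j-\kappa t^{i+1}A_j$. Hence
\begin{equation}\label{det}
4\,(P_{i,j}-P_{j,i})=u_iv_j-u_jv_i .
\end{equation}

\subsection{Operators on three strands}

Let $D(m,n)$ be the $\Lambda$-module generated by all diagrams, connected or not, with $m$ numbered inputs and $n$ numbered outputs. Besides (AS) and (IHX) we impose two rules: inserting $\lambda\in\Lambda$ at a vertex is multiplication by $\lambda$, and inserting a bubble in an edge is multiplication by $2t$. Diagrams are composed from right to left. The mirror image $*$ exchanges inputs with outputs and reverses all cyclic orders. It is $\Lambda$-linear and reverses products.

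To fix signs we write diagrams in the notation of a metric Lie algebra. A vertex is a bracket, and a repeated letter $e$ is an edge. Let $\cup:=e\ot e$ and
$$\tau(p\ot q):=q\ot p,\qquad \beta(p\ot q):=[p,q],$$
$$\gamma(p):=[p,e]\ot e=e\ot[e,p],\qquad \psi(p\ot q):=[p,e]\ot[e,q].$$
Thus $\gamma=\beta^*$ is a single vertex and $\psi=\psi^*$ is a rung. We have
\begin{equation}\label{basic}
\tau\gamma=-\gamma,\qquad\tau\psi=\psi\tau,\qquad\psi(1-\tau)=\gamma\beta,\qquad\psi\gamma=t\gamma,\qquad\beta\gamma=2t.
\end{equation}
These are (AS) twice, (IHX), the definition of $t$ and the bubble rule. By (IHX) and (AS), every diagram commutes with $[\,\cdot\,,q]$, which acts on tensors as a derivation. We refer to this as {\sl invariance}.

The first four equations in (\ref{basic}) give $\gamma\beta\gamma=2t\gamma$, so the bubble rule already holds in $F(3)$. No relation mixes connected with disconnected diagrams. Therefore $F(3)$ is a direct summand of $D(1,2)$, and {\sl $\lambda\gamma=0$ implies $\lambda=0$ in $\Lambda$.}

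In $D(3,3)$ let $s_{ij}$ and $c_{ij}$ be $\tau$ and $\psi$ on the strands $i,j$, and let $d_{ij}:=c_{ij}(1-s_{ij})$. Put
$$s:=s_{12},\qquad a:=c_{12},\qquad d:=d_{13}+d_{23},\qquad \Sigma:=1+s_{13}+s_{23},$$
$$z:=c_{12}+c_{13}+c_{23},\qquad \pi:=2t-z.$$
These six operators are self-adjoint and commute with $s$. By invariance, $z$ commutes with all of them.

\begin{lemma}\label{exch}
The following identities hold in $D(3,3)$:
\begin{align}
a\Sigma+\Sigma a&=z\Sigma+3a-2z+d,\label{ex1}\\
\Sigma\,(a^2-za)&=(a^2-za)\,\Sigma+da-ad.\label{ex2}
\end{align}
\end{lemma}

\begin{proof}
We have $as_{13}+s_{13}a=(c_{12}+c_{23})s_{13}=zs_{13}+d_{13}-c_{13}$, and likewise for $s_{23}$. Adding these two equations and $2a$ gives (\ref{ex1}). The commutator of (\ref{ex1}) with $a$ is (\ref{ex2}).
\end{proof}

\noindent
Let $B:=1\ot\beta$. The ladders $L_n:=a^n(1\ot\cup)$ and the tree $V:=(\gamma\ot1)\gamma$ lie in $D(1,3)$. By the definition of $x_n$ and by (\ref{basic}),
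\begin{equation}\label{lad}
BL_n=x_n\gamma,\quad L_1=(1\ot\gamma)\gamma,\quad aV=tV,\quad BV=t\gamma,\quad(1-s)L_{n+1}=t^nV.
\end{equation}
We shall apply Lemma \ref{exch} to elements built from
$$E:=(1+s)L_0\in D(1,3),\qquad\Phi:=(1+s)(1\ot\gamma)\in D(2,3),$$
$$\phi:=\tfrac12\Phi(1-\tau),\qquad\phi_+:=\tfrac12\Phi(1+\tau).$$
All such elements $w$ satisfy $sw=w$. For them $2\Sigma w$ is the sum over the six permutations of the outputs. So $\Sigma w$ is {\sl symmetric}, that is, fixed by these permutations, and $\Sigma^2w=3\Sigma w$. Since $d_{23}=(1\ot\gamma)B$ and $d_{13}=sd_{23}s$, we also have
\begin{equation}\label{even}
\Phi^*w=2Bw,\qquad dw=\Phi Bw,\qquad\Phi\gamma=aE,\qquad\Sigma\Phi=0,
\end{equation}
the last by (AS). In particular $\Sigma dw=0$ and $\Sigma aE=0$.

\begin{lemma}\label{rules}
Let $f\in\Lambda[y]$.
\begin{itemize}
\item[a)] $Bf(a)E=\ell(f)\,\gamma$ and $d\,f(a)E=\ell(f)\,aE$.
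\item[b)] $a\phi_+=\phi_+\psi$. Hence $\phi_+\phi_+^*$ commutes with $a$.
\item[c)] $\pi L_0=\pi E=0$, $\;\pi\phi=\phi\,(t-\psi)$ and $\pi^2\phi=t\,\pi\phi$.
\item[d)] $d\phi=(3t-\pi)\phi$ and $d\,f(a)\phi=\frac12\phi\phi^*f(a)\phi$.
\item[e)] If $f(a)E$ is symmetric, then $\Sigma f(a)(3\phi-E\beta)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
a) We have $BE=-\gamma$. For $n\geq1$ apply (\ref{lad}) to $a^nE=2L_n-(1-s)L_n$. The second formula then follows from (\ref{even}).

b) We have $2\phi_+(p\ot q)=[p\ot q+q\ot p,\,e]\ot e$, and $\psi$ commutes with $[\,\cdot\,,e]$.

c) By invariance, $c_{12}+c_{13}$ kills $1\ot\cup$ and sends $1\ot\gamma$ to $(1\ot\gamma)\psi$. The rung $c_{23}$ multiplies these two elements by $2t$ and $t$, respectively. For the last formula use $\psi^2(1-\tau)=t\psi(1-\tau)$.

d) We have $B\Phi(p\ot q)=2t\,p\ot q+[q,e]\ot[p,e]$, that is, $B\Phi=2t-\psi\tau$. So $d\phi=\phi(2t+\psi)=(3t-\pi)\phi$. As $\Phi^*\Phi=2B\Phi$ commutes with $\tau$, part b) gives $\phi_+^*f(a)\phi=f(\psi)\phi_+^*\phi=0$. Now use $dw=\frac12(\phi\phi^*+\phi_+\phi_+^*)w$.

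e) The element $f(a)\Phi(p\ot q)$ is $f(a)E(p)$ with $[\,\cdot\,,q]$ applied to the third output. If $f(a)E$ is symmetric, $\Sigma$ turns this into the sum over all three outputs, which is $f(a)E([p,q])$ by invariance. Hence $\Sigma f(a)\phi=f(a)E\beta=\frac13\Sigma f(a)E\beta$.
\end{proof}

\subsection{A self-adjoint element}

Call $X\in D(3,3)$ {\sl balanced} if $\;g(a)\,X\,(a+t)=(a+t)\,X\,g(a)$.

\begin{proposition}\label{key}
The element $M:=\pi\phi\phi^*=\phi\,(t-\psi)\,\phi^*$ is balanced.
\end{proposition}

\begin{proof}
Let $h:=3y^2-ty$ and $\lambda:=\ell(yh)=6x_3-4t^3$. We start with four legs, where $z$ acts as $2t$. Apply (\ref{ex1}) to $aE$, using $\Sigma aE=0$ and $daE=3t\,aE$. This shows that
$$K:=\Sigma a^2E=h(a)E.$$
Since $K$ is symmetric, $dK=0$. So (\ref{ex2}) and Lemma \ref{rules}\,a) give a second symmetric element,
$$K':=\Sigma(a^2-2ta)K=3(a^2-2ta)K+\lambda\,aE.$$

We pass to five legs. Let $\mu:=h(a)(3\phi-E\beta)$. Lemma \ref{rules}\,e), applied to $K$ and to $K'$, gives
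\begin{equation}\label{first}
\Sigma\mu=0,\qquad\Sigma(a^2-2ta)\mu=-\lambda\,\Sigma a\phi.
\end{equation}
By Lemma \ref{rules}\,d) and $dK=0$ we have $d\mu=3\phi W$, where $W:=\frac12\phi^*h(a)\phi$ is self-adjoint. So (\ref{ex2}) gives $\Sigma(a^2-za)\mu=da\mu-3a\phi W$. Applying $\frac13\Sigma$, we get
\begin{equation}\label{second}
\Sigma(a^2-za)\mu=-\Sigma a\phi W.
\end{equation}

Put $N:=\lambda-W$ and $\nu:=\phi N-\pi\mu$. The difference of (\ref{first}) and (\ref{second}) says that $\Sigma a\nu=0$. We also have $\Sigma\nu=0$, so (\ref{ex1}) reduces to
$$(3a-4t+2\pi+d)\,\nu=0.$$
By Lemma \ref{rules}\,c) and d),
$$\pi\mu=3h(a)\pi\phi,\qquad d\nu=(3t-\pi)\phi N-3\pi\phi(\lambda-N).$$
Substituting these and using $\pi^2\phi=t\pi\phi$, we obtain
\begin{equation}\label{five}
H\phi N=3\,G(a)\,\pi\phi,
\end{equation}
where
$$H:=3a-t+4\pi,\qquad G:=(3y-2t)h+\lambda=3g+2t^2(y+t).$$

Finally, $\pi M=tM$ gives $HM=3(a+t)M$, and so $MH=3M(a+t)$ by taking adjoints. Multiply (\ref{five}) on the right by $\phi^*H$:
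$$H\phi N\phi^*H=9\,G(a)\,M\,(a+t).$$
The left side is self-adjoint. Hence $G(a)M(a+t)=(a+t)MG(a)$, and the summand $2t^2(y+t)$ of $G$ cancels from this equation.
\end{proof}

\subsection{Closing up}

The balanced elements form a $\Lambda$-module. It contains everything that commutes with $a$, and it is stable under multiplication by $a$ on either side. Since $a$ does not touch the third strand, it is also stable under the operation $X\mapsto X^\flat$ that exchanges the third input with the third output.

We have $\phi\phi^*=\phi_+\phi_+^*-\Phi\tau\Phi^*$ and $2\phi\psi\phi^*=\Phi\gamma\beta\Phi^*=aEE^*a$. By Proposition \ref{key} and Lemma \ref{rules}\,b), the element
$$2t\,\Phi\tau\Phi^*+aEE^*a=2t\,\phi_+\phi_+^*-2M$$
is therefore balanced. We apply $\flat$ to it. With inputs $p_i$ and outputs $q_i$, the diagram $(1\ot\gamma)\tau(1\ot\beta)$ is the pair of vertices $\langle[p_2,p_3],q_1\rangle\langle[p_1,q_3],q_2\rangle$. On this diagram $\flat$ acts as conjugation by $s$, so $\flat$ fixes $\Phi\tau\Phi^*$. Moreover
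$$(EE^*)^\flat=(1+s)s_{23}(1+s)=(\Sigma-1)(1+s).$$
After dropping a term that commutes with $a$, we see that
$$Y:=t\,\Phi\tau\Phi^*+\tfrac12\,a\Sigma(1+s)a\qquad\mbox{and}\qquad Z:=aY+Ya-2tY-a^2(3a-4t)$$
are balanced.

For $f\in\Lambda[y]$, equation (\ref{even}) and Lemma \ref{rules}\,a) give $Yf(a)E=a\Sigma a\,f(a)E-2t\,\ell(f)\,aE$. So by (\ref{ex1}),
\begin{align*}
Zf(a)E&=a\,d\,a\,f(a)E-2t\,\ell(f)\,a^2E-2t\,\ell\big((y-2t)f\big)\,aE\\
&=\ell\big((y-2t)f\big)\;a(a-2t)E.
\end{align*}
Now let $i,j\geq1$. Multiply the equation $g(a)Z(a+t)=(a+t)Zg(a)$ by $Ba^{i-1}$ on the left and by $a^jE$ on the right. The result is $v_iu_j\,\gamma=u_iv_j\,\gamma$. By (\ref{det}), this proves $P_{i,j}=P_{j,i}$.\qed

\section{The $Q$-relations}\label{secQ}

Let $c:=c_{23}$ and $B':=\beta\ot1$. Both $Ba$ and $B'c$ are the tree $(\beta\ot\beta)(1\ot\gamma\ot1)$, so $Ba=B'c$. The adjoint of this equation, composed with $\gamma$, is $L_2=cV$. Hence $acV=L_3$.

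Apply $a(1-s)=(\gamma\ot1)B'$ to $cL_{j+1}$. Since $sc=c_{13}s$, we get from (\ref{lad})
$$ac\,L_{j+1}-a\,c_{13}(L_{j+1}-t^jV)=x_{j+2}V.$$
On the $L_n$ and on $V=(1-s)L_1$ we have $c_{13}=2t-a-c$, by Lemma \ref{rules}\,c). Therefore
$$ac\,L_{j+1}=t\,L_{j+2}-\tfrac12L_{j+3}+\tfrac12t^jL_3+\tfrac12(x_{j+2}-t^{j+2})\,V.$$
These are the coefficients of the recursion for $Q^k_{i,j}$. Induction on $i$, starting from (\ref{lad}), gives
$$Ba^{k-1}(ac)^iL_{j+1}=Q^k_{i,j}\,\gamma,\qquad Ba^{k-1}(ac)^iV=Q^k_{i-1,2}\,\gamma\qquad(i,j\geq0,\;k\geq1).$$
Now reverse the order of the strands. We have $V=s_{13}L_1$ and $B's_{13}=-\tau B$, and conjugation by $s_{13}$ exchanges $a$ and $c$. So for all $i\geq0$,
$$Q^2_{i-1,2}\,\gamma=B'(ca)^ic\,V=-\tau B(ac)^ia\,L_1=-Q^1_{i,1}\,\tau\gamma=Q^1_{i,1}\,\gamma.$$
This completes the proof of Theorem \ref{main}.\qed

\end{document}
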